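\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Hi}{{\mathbb H}}
\newcommand{\Hess}{\operatorname{Hess}_{\Hi}}
\newcommand{\dive}{\operatorname{div}_{\Hi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[The Hessian of the distance from a surface: a short proof]
{A short proof of the formula for the Hessian of the distance from a
surface in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arcozzi and Ferrari expressed the horizontal Hessian of the
Carnot-Carath\'eodory distance from a surface in the Heisenberg group
through two curvatures of the surface. We give a short, self-contained
proof of their theorem, including the existence of the Hessian, for
surfaces of class $C^2$. The distance from the surface is read as the
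distance from the origin to a hypersurface of a Hilbert space. No
knowledge of the geodesics and no exponential map are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the second derivatives of the distance from a
surface in the Heisenberg group. Let $\Hi$ be $\RR^3$ with the
Carnot-Carath\'eodory distance $d$ defined by the vector fields
$$
X=\partial_x+2y\partial_t,\qquad Y=\partial_y-2x\partial_t
$$
(definitions are recalled in Section \ref{prelim}). Let $S=\partial\Omega$
be the boundary of an open set of class $C^2$. Regularity is always meant
in the Euclidean sense. Put $d_S(Q)=\inf_{Q'\in S}d(Q,Q')$. The
{\bf signed distance} $\delta_S$ equals $-d_S$ in $\Omega$ and $d_S$
elsewhere. We write $\nabla_\Hi f=(Xf,Yf)$ for the {\bf horizontal
gradient}, and we use the matrices
$$
\Hess f=\begin{pmatrix}XXf&YXf\\ XYf&YYf\end{pmatrix},\qquad
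I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
the first of which is the {\bf horizontal Hessian}. For $C^3$ surfaces,
the following is the main theorem of Arcozzi and Ferrari
\cite[Theorem 1.1]{AF2}.

\begin{theorem}\label{Tmain}
Let $S=\partial\Omega$ be of class $C^2$ and let $P\in S$ be
noncharacteristic. Then $\delta_S$ is $C^2$ near $P$, and
\begin{equation}\label{main}
\Hess\delta_S(P)=v_PS\otimes v_PS\cdot\big(h_S(P)I+p_S(P)J\big).
\end{equation}
Here $v_PS$ is a unit horizontal vector tangent to $S$ at $P$, $h_S$ is
the mean curvature, and $p_S$ is the curvature of the oriented metric
normal.
\end{theorem}

Let us explain the terms. Near $P$ write $\Omega=\{g<0\}$ and $S=\{g=0\}$,
where $g$ is $C^2$ with nonzero differential. The point $P$ is
{\bf noncharacteristic} if $\nabla_\Hi g(P)\ne0$. In this case we set
$$
\nu=\frac{\nabla_\Hi g}{|\nabla_\Hi g|},\qquad v_PS=J\nu(P),\qquad
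h_S=\dive\nu=X\nu_1+Y\nu_2,
$$
and $h_S$ is the {\bf mean curvature}. The sign of $v_PS$ does not affect
(\ref{main}). The {\bf oriented metric normal} at $P$, introduced in
\cite{AF1}, is the unit-speed geodesic $\gamma$ with $\gamma(0)=P$ and
$\delta_S(\gamma(\sigma))=\sigma$ for small $\sigma$. Its signed curvature
$p_S(P)$ is called the {\bf imaginary curvature} of $S$. We shall prove
that this geodesic exists and is unique, and we shall recover the
expression, due to Arcozzi and Ferrari,
\begin{equation}\label{imag}
p_S(P)=-\frac{[X,Y]g(P)}{|\nabla_\Hi g(P)|}
=\frac{4\,\partial_tg(P)}{|\nabla_\Hi g(P)|}.
\end{equation}

The proof in \cite{AF2} takes from \cite{AF1} the explicit exponential map
of $S$ and computes the second derivatives of its inverse. That computation
can be avoided if one already knows that $\delta_S$ is a $C^2$ solution of
the eikonal equation $|\nabla_\Hi\delta_S|=1$: it is enough to
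differentiate the equation and to commute $X$ and $Y$. This device is well
known and we claim no novelty for it. The differentiated equation gives the
mixed derivatives in \cite{AF2}, and it is combined with the commutation
relations in \cite{AFM} to obtain the equations of the geodesics; see also
\cite{BFFVW}, \cite{BRR}.

The difficulty thus lies in the regularity of $\delta_S$. It was studied in
\cite{AF1}, \cite{AFM} and \cite{R} by means of explicit geodesics. For
$C^\infty$ hypersurfaces in general structures we refer to \cite{ACS} and
\cite{FPR}. The most general result we know is that of Bossio, Rizzi and
Rossi \cite[Theorem 3.1]{BRR}, which, like \cite{R}, covers $C^2$
surfaces. Their route, which extends that of \cite{FPR}, has several
stages. Shortest curves from $S$ are identified through Pontryagin's
maximum principle. The Hamiltonian flow along the conormal bundle is shown
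to give a tubular neighborhood. This makes the distance $C^1$, and a
further argument recovers the second derivative.

Our contribution is to replace all of these stages by one application of
the Implicit Function Theorem (Lemma \ref{Lreg}). The velocities of the
horizontal curves going from $Q$ to $S$ form a subset of $L^2$, and
$d_S(Q)$ is the distance of this subset from the origin. When $Q$ is close
to a noncharacteristic point, the subset is a $C^2$ hypersurface near the
origin. In a Hilbert space the nearest point of a hypersurface is found by
dropping a perpendicular, and its minimality is checked by expanding a
square.

The description of horizontal curves by $L^2$ controls and the use of
Lagrange multipliers for the end-point map are standard; see \cite{ABB}
and, for the smoothness of the distance from a point, \cite{A}. Our
argument in $L^2$ is modelled on the Euclidean one of
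\cite[Section 14.6]{GT}, \cite{KP}, \cite{Fo}, and the quadratic
inequality it uses is the one behind Federer's sets of positive reach
\cite{Fe}. We are not aware of an earlier proof of the regularity of
$\delta_S$ along these lines.

Section \ref{prelim} fixes the notation. In Section \ref{hessian} we prove
the Hessian formula with the right hand side of (\ref{imag}) in place of
$p_S(P)$. In Section \ref{secimag} we prove (\ref{imag}), and Section
\ref{example} contains an example.

{\bf Note on the proofs.} None of the results just mentioned is used
below. Besides calculus and the existence and uniqueness theorem for
O.D.E.'s, we only need the Implicit Function Theorem in Banach spaces
\cite[(10.2.1)]{D}: if $\Phi$ is $C^1$ near $(q_0,w_0)$,
$\Phi(q_0,w_0)=0$, and $\partial_w\Phi(q_0,w_0)$ has a bounded inverse,
then there is a $C^1$ map $w(q)$, defined near $q_0$, with $w(q_0)=w_0$
and $\Phi(q,w(q))=0$. Points with a vertical tangent plane require no
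separate treatment.

\section{Notation and preliminaries}\label{prelim}

The fields $X$ and $Y$ are left invariant for the product
$$
(x,y,t)\cdot(x',y',t')=(x+x',\,y+y',\,t+t'+2(x'y-xy')).
$$
They commute with $\partial_t$, and $[X,Y]=-4\partial_t$. We identify the
{\bf horizontal vector} $w_1X+w_2Y$ with the column $w\in\RR^2$, and
$w\otimes w$ is the matrix $ww^{T}$. The Euclidean differential is denoted
by $D$.

An absolutely continuous curve $\gamma$ is {\bf horizontal}, with
{\bf control} $a=(a_1,a_2)$, if $\dot\gamma=a_1X+a_2Y$ almost everywhere.
Its length is $\int|a|$, and $d(Q,Q')$ is the infimum of the lengths of the
horizontal curves from $Q$ to $Q'$. A {\bf geodesic} is a horizontal curve
which locally minimizes length. A unit-speed horizontal curve has
{\bf curvature} $\phi\in\RR$ if $\dot a=\phi Ja$, that is, if
$$
a(\sigma)=\big(\cos(\alpha-\phi\sigma),\ \sin(\alpha-\phi\sigma)\big)
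$$
for some $\alpha$. These are the curves $\gamma_{P,\phi,W}$ of \cite{AF2},
with the same sign of $\phi$.

Let $K=L^2([0,1],\RR^2)$, with norm $\|\cdot\|$. Inner products, in $K$ or
in $\RR^2$, are written $\langle\cdot,\cdot\rangle$. The curve which starts
at $Q$ and has control $a\in K$ ends at $Q\cdot e(a)$, where
$$
e(a)=\Big(A_1(1),\ A_2(1),\ 2\int_0^1(A_2a_1-A_1a_2)\Big),\qquad
A(\tau)=\int_0^\tau a .
$$
The first two components of the {\bf end-point map} $e$ are bounded linear
forms on $K$ and the third is a bounded quadratic form, so $e$ is smooth.
We have $\int_0^1|a|\le\|a\|$, with equality when the speed is constant.
Since every horizontal curve can be reparametrized with constant speed,
\begin{equation}\label{hilbert}
d_S(Q)=\inf\{\|a\|:\ a\in K,\ Q\cdot e(a)\in S\}.
\end{equation}
Finally, $d_S$ is $1$-Lipschitz with respect to $d$. So is $\delta_S$,
because a curve joining $\Omega$ to its complement meets $S$.

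\section{The Hessian of the signed distance}\label{hessian}

We begin with the analytic form of Theorem \ref{Tmain}. From now on, $S$,
$P$, $g$ and $\nu$ are as in the Introduction.

\begin{theorem}\label{Thess}
Let $v=J\nu(P)$, $h=\dive\nu(P)$ and
$p=4\,\partial_tg(P)/|\nabla_\Hi g(P)|$. Then $\delta_S$ is $C^2$ near $P$
and
$$
\Hess\delta_S(P)=v\otimes v\cdot(hI+pJ).
$$
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{Lreg}
There is an open neighborhood $U$ of $P$ such that
\begin{enumerate}
\item[(i)] $\delta_S\in C^2(U)$, and $D\delta_S=Dg/|\nabla_\Hi g|$ at the
points of $S\cap U$;
\item[(ii)] $|\nabla_\Hi\delta_S|=1$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G(Q,a)=g(Q\cdot e(a))$ is $C^2$ near $(P,0)$ in
$\RR^3\times K$. Let $\nabla G\in K$ be its gradient with respect to $a$.
At $a=0$ the derivative of $a\mapsto Q\cdot e(a)$ is
$b\mapsto(\int b_1)X+(\int b_2)Y$. Hence $\nabla G(Q,0)$ is the constant
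function $\nabla_\Hi g(Q)$, which is not zero for $Q=P$. Therefore
$$
m=\|\nabla G\|,\qquad n=\nabla G/m
$$
are $C^1$ near $(P,0)$. By continuity, $1/m$ and the second derivative of
$G$ are bounded near $(P,0)$. Taylor's formula then gives $r,C>0$ and a
neighborhood $U$ of $P$ such that, for $Q\in U$ and $\|a\|,\|b\|<r$,
\begin{equation}\label{taylor}
\left|\frac{G(Q,b)-G(Q,a)}{m(Q,a)}-\langle n(Q,a),b-a\rangle\right|
\le C\|b-a\|^2 .
\end{equation}

We drop a perpendicular from the origin of $K$ to the hypersurface
$G(Q,\cdot)=0$. That is, we look for $(a,s)\in K\times\RR$ with
\begin{equation}\label{foot}
a+s\,n(Q,a)=0,\qquad G(Q,a)=0 .
\end{equation}
For $Q=P$ a solution is $(0,0)$. The derivative of the system with respect
to $(a,s)$ at this solution is
$$
(b,\sigma)\mapsto\big(b+\sigma n_0,\ m_0\langle n_0,b\rangle\big),
\qquad n_0=n(P,0),\quad m_0=m(P,0).
$$
It has a bounded inverse, since it takes the value $(c,\rho)$ exactly when
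$\sigma=\langle n_0,c\rangle-\rho/m_0$ and $b=c-\sigma n_0$. By the
Implicit Function Theorem, after shrinking $U$, the system (\ref{foot}) has
a $C^1$ solution $a(Q),s(Q)$ on $U$, with $\|a\|=|s|<\min\{r,1/(2C)\}$.
Below, $m$, $n$ and $\partial_QG$ are evaluated at $(Q,a(Q))$.

We claim that $s=\delta_S$. Let $Q\cdot e(b)\in S$. If $\|b\|\ge r$, then
$\|b\|>|s|$. Otherwise (\ref{taylor}) gives
$|\langle n,b-a\rangle|\le C\|b-a\|^2$, and since $a=-sn$,
$$
\|b\|^2=s^2-2s\langle n,b-a\rangle+\|b-a\|^2
\ge s^2+(1-2C|s|)\|b-a\|^2\ge s^2 .
$$
Thus $a(Q)$ attains the infimum in (\ref{hilbert}), and $d_S=|s|$. With
$b=0$, (\ref{taylor}) reads $|g(Q)/m-s|\le Cs^2\le|s|/2$. So $s$ has the
sign of $g$, and the claim follows.

Now we differentiate (\ref{foot}) with respect to $Q$. As $\|n\|=1$, the
first equation gives $\langle n,Da\rangle=-Ds$. The second gives
$\partial_QG+m\langle n,Da\rangle=0$. Hence
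$$
D\delta_S=Ds=\partial_QG/m .
$$
The right hand side is a $C^1$ function of $Q$, so $\delta_S$ is $C^2$. On
$S$ we have $s=0$ and $a=0$, so that $\partial_QG=Dg$ and
$m=|\nabla_\Hi g|$. This proves (i), and also (ii) on $S$.

Since $\delta_S$ is $1$-Lipschitz, $|\nabla_\Hi\delta_S|\le1$. For
$Q\in U\setminus S$, the curve $\gamma$ with control $a(Q)$ joins $Q$ to
$S$ and has length $d_S(Q)$. Parametrize it by arclength. Then
$d_S(\gamma(\sigma))\le d_S(Q)-\sigma$, whence
$\sigma\le\int_0^\sigma|\nabla_\Hi\delta_S(\gamma)|$ for small $\sigma>0$.
Letting $\sigma\to0$ we get $|\nabla_\Hi\delta_S(Q)|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thess}]
Let $N=\nabla_\Hi\delta_S$ and $H=\Hess\delta_S$. The columns of $H$ are
$XN$ and $YN$, so $Hw=\partial_wN$, where $\partial_w=w_1X+w_2Y$.
Differentiating $|N|^2=1$ gives $H^TN=0$, while $[X,Y]=-4\partial_t$ gives
$H-H^T=4(\partial_t\delta_S)J$. Therefore
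\begin{equation}\label{normal}
HN=4(\partial_t\delta_S)\,JN\qquad\text{in }U.
\end{equation}
By Lemma \ref{Lreg}(i), $N=\nu$ on $S$ and $4\partial_t\delta_S(P)=p$. So
$H\nu=pv$ at $P$.

Since $v$ is tangent to $S$, at $P$ we also have
$Hv=\partial_vN=\partial_v\nu$. Every derivative of the unit field $\nu$ is
orthogonal to $\nu$. Hence $Hv$ is a multiple of $v$ and, computing the
trace $\dive\nu$ in the orthonormal basis $v,\nu$,
$$
h=\langle\partial_v\nu,v\rangle+\langle\partial_\nu\nu,\nu\rangle
=\langle Hv,v\rangle .
$$
So $Hv=hv$. The matrix $vv^T(hI+pJ)$ also sends $\nu$ to $pv$ and $v$ to
$hv$, hence it equals $H(P)$.
\end{proof}

\section{Imaginary Curvature}\label{secimag}

It remains to interpret the number $p$. The next statement, together with
Theorem \ref{Thess}, completes the proof of Theorem \ref{Tmain}.

\begin{proposition}\label{Pnormal}
Near $P$, the oriented metric normal to $S$ at $P$ exists and is unique.
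It is the integral curve of $N=\nabla_\Hi\delta_S$ through $P$, and its
curvature is $p$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a unit-speed horizontal curve in $U$, with control $a$ and
$\gamma(0)=P$. The derivative of $\delta_S(\gamma)$ is
$\langle N(\gamma),a\rangle$, and $|N|=1$. Hence
$\delta_S(\gamma(\sigma))\equiv\sigma$ if and only if $a=N(\gamma)$ almost
everywhere. As $N$ is $C^1$, locally there is exactly one such curve. It
minimizes length, because $\delta_S$ is $1$-Lipschitz.

Since $\partial_t$ commutes with $X$ and $Y$, along $\gamma$ we have
$$
\frac{d}{d\sigma}\,\partial_t\delta_S
=\langle N,\nabla_\Hi\partial_t\delta_S\rangle
=\langle N,\partial_tN\rangle=0 .
$$
So $4\partial_t\delta_S=p$ along $\gamma$, and (\ref{normal}) gives
$\dot a=HN=pJa$.
\end{proof}

\section{An example}\label{example}

Let $\Omega=\{t<0\}$, $g=t$, and $P=(x,y,0)$ with $R=\sqrt{x^2+y^2}>0$.
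Then $\nu=(y,-x)/R$, $v_PS=-(x,y)/R$, $h_S(P)=0$ and $p_S(P)=2/R$. Theorem
\ref{Tmain} gives
$$
\Hess\delta_S(P)=\frac{2}{R^3}
\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix}.
$$
This agrees with the matrix obtained on the plane in
\cite[Section 5]{AF2} from the explicit geodesics.

\end{document}
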